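# Rational connectedness by colliding points: a direct proof of Bei's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bei proved that a Kähler manifold whose Ricci curvature is positive in a spectral sense is rationally connected. We give a direct proof, which constructs a chain of rational curves between two given points by a single degeneration. It uses no rational quotient, no Graber–Harris–Starr theorem, no uniruledness criterion and no singular metrics. It also gives a sharp bound for the area of the chain.

## 1. Introduction

Manifolds are connected. For a Kähler manifold $(X,h)$ of complex dimension $m\ge1$, let $\omega$ be the Kähler form, $\Delta\ge 0$ the Laplace–Beltrami operator, and $r_1(x)$ the least eigenvalue of the Ricci tensor at $x$.

A *chain* from $x$ to $y$ is a sequence of nonconstant morphisms $\alpha_1,\dots,\alpha_l:\mathbb P^1\to X$ with
$$\alpha_1(0)=x,\qquad \alpha_i(\infty)=\alpha_{i+1}(0),\qquad \alpha_l(\infty)=y.$$
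If $X\subset\mathbb P^N$, its *degree* is $\sum\deg\alpha_i^*\mathcal O(1)$. As in [Be], a compact $X$ is *rationally connected* if any two distinct points are joined by a chain.

**Theorem** (Bei [Be]). *Let $X$ be a complete Kähler manifold on which $\gamma\Delta+r_1$ has entirely positive spectrum. Assume either that*

1. *$m>1$ and $0\le\gamma<4/(2m-1)$, or that*
2. *$X$ is compact and $0\le\gamma<\infty$.*

*Then $X$ is compact, rationally connected, projective and simply connected, and $h^{p,0}(X)=0$ for all $p\geq1$.*

### Previous proofs

Bei quotes compactness from Antonelli–Xu [AX]. He then combines a vanishing theorem for singular metrics with three major results:

- **(a)** the existence of the maximal rationally connected fibration [Ca, KMM];
- **(b)** the Graber–Harris–Starr theorem [GHS], which implies that its base is not uniruled;
- **(c)** the pseudo-effectivity of the canonical bundle of a non-uniruled compact Kähler manifold [Ou].

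The shortest other route that I know makes the mean curvature of $T_X$ positive by a conformal change [LZZ, §1] and applies Yang [Ya, Cor. 1.5]. Through the criterion of [CDP], this again rests on (a), (b) and (c). Here (c) is needed only in its projective form [BDPP], which comes from cone duality and the Miyaoka–Mori theorem [MM].

One can also restrict to a curve by [MR] and apply the theorem of Bogomolov–McQuillan on foliations [BM]. The simplified proof of that theorem [KST] again uses (a), (b) and a uniruledness criterion.

New proofs of uniruledness criteria appeared in 2026, using jets [GX] and holomorphic discs [LSWZ]. In the argument above they replace only (c). The analytic construction of [DGX] assumes pointwise positive Ricci curvature, and reaches rational connectedness through the rational quotient.

### What is new

The proof below uses none of (a), (b), (c), and does not reprove them. They are replaced by Lemma 1, whose idea is as follows. Suppose that the deformations of a map $C\to X$ of degree $d$ can take general values at $2b$ general points. Let these points collide in pairs, while the two values in each pair tend to $x$ and $y$. Each collision produces a chain from $x$ to $y$, and one of the $b$ chains has degree at most $d/b$. Frobenius supplies such maps with $d/b$ bounded.

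I have not seen this lemma, or the area bound of §6, in the literature. The other ideas are known, and I include their proofs.

- Reduction to finite fields and the use of Frobenius are due to Mori [Mo]. Breaking a curve at many points appears in [MM, JLR].
- Without its degree bound, the statement of Proposition 2 is a case of [BM, KST], where a similar vanishing in positive characteristic is used.
- Lemma 3 is the classical Bochner argument [Ko2, Ch. III].
- Lemma 4 is an argument of Grauert–Mülich type; compare [PRT, §3].
- The treatment of $\pi_1$ is standard; see [De, Ch. 4] and [Ko1].
- Section 5 is the weighted geodesic argument of Shen–Ye [SY].

The inputs are Hodge theory, Kodaira's embedding theorem, Riemann–Roch, and basic algebraic and Riemannian geometry. The only deformation theory needed is the following fact [De, Ch. 2].

> Morphisms of fixed degree from a smooth projective curve $C$ to a smooth projective variety $X$ form a quasi-projective scheme, also in families. If $H^1(C,f^*T_X)=0$, this scheme is smooth at $f$, with tangent space $H^0(C,f^*T_X)$.

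## 2. From a curve to a chain

In this section $C$ is a smooth connected projective curve of genus $g$.

**Lemma 1 (colliding points).** *Let $X\subset\mathbb P^N$ be a smooth projective variety over any algebraically closed field. Let $f:C\to X$ have degree $d=\deg f^*\mathcal O(1)$, and let $b\ge1$. Suppose that*
$$H^1\big(C,f^*T_X(-D)\big)=0\quad\text{for every effective divisor $D$ of degree $2b$.}$$
*Then any two points $x\ne y$ of $X$ are joined by a chain of degree at most $d/b$.*

*Proof.* The hypothesis implies that $H^1(f^*T_X)=0$ and that $H^0(f^*T_X)\to f^*T_X|_D$ is onto. So $f$ has a smooth irreducible affine neighbourhood $U$ in the scheme of morphisms. The map
$$\Phi:U\times C^{2b}\to(C\times X)^{2b},\qquad (u,c_1,\dots,c_{2b})\mapsto\big(c_i,u(c_i)\big)_{i}$$
has surjective differential when $u=f$ and the $c_i$ are distinct. Hence $\Phi$ is dominant.

Choose distinct points $a_1,\dots,a_b\in C$ and put
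$$z=\big((a_1,x),(a_1,y),\ \dots,\ (a_b,x),(a_b,y)\big).$$
Since $z$ is in the closure of the image of $\Phi$, it is a limit along a curve. That is, there are a smooth pointed curve $(B,0)$ and a morphism $t\mapsto(f_t,c_1(t),\dots,c_{2b}(t))$ from $B\setminus\{0\}$ to $U\times C^{2b}$ whose composite with $\Phi$ extends to $0$ with value $z$. (Compactify the source so that $\Phi$ extends, and normalize a curve that passes through a point over $z$ and meets $U\times C^{2b}$.)

Resolve the rational map $(c,t)\mapsto f_t(c)$ by blowing up points over $C\times\{0\}$. This gives morphisms $\sigma:S\to C\times B$ and $\Psi:S\to X$. Each set $\Gamma_i=\sigma^{-1}(a_i,0)$ is a point or a tree of smooth rational curves.

By properness, the maps $t\mapsto(c_{2i-1}(t),t)$ and $t\mapsto(c_{2i}(t),t)$ lift to sections $B\to S$. Their values at $0$ lie in $\Gamma_i$, and $\Psi$ sends these values to $x$ and $y$. So $\Gamma_i$ is a tree. A shortest path of components between the two points, with the components contracted by $\Psi$ omitted, is a chain from $x$ to $y$.

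The bundle $\Psi^*\mathcal O(1)$ has degree $d$ on every fibre of $S\to B$, and nonnegative degree on each component. The $b$ trees are disjoint and lie in one fibre. So one of the chains has degree at most $d/b$. ∎

**Proposition 2.** *Let $X\subset\mathbb P^N$ be a smooth complex projective variety, and let $E=(\operatorname{Sym}^kT_X)(-j)$ with $j,k\ge1$. Suppose that $f^*E$ is globally generated for some nonconstant $f:C\to X$. Then any two points $x\neq y$ are joined by a chain of degree at most $2k/j$.*

*Proof.* Let $d=\deg f^*\mathcal O(1)>0$. The data $X,C,f,x,y$, together with a surjection from a trivial bundle onto $f^*E$, are defined over a finitely generated subring $R\subset\mathbb C$. After inverting one element of $R$, we may assume that $X$ and $C$ are smooth over $R$ with geometrically connected fibres, and that $x\ne y$ in each fibre.

Reduce modulo any maximal ideal of $R$. The residue field $\mathbb F$ is finite. Let $q$ be a large power of $|\mathbb F|$, and let $f_q$ be the composite of $f$ with the $q$-power Frobenius of $C_{\mathbb F}$. Work over $\overline{\mathbb F}$. The map $f_q$ has degree $qd$, and $f_q^*E$ is still globally generated. Put
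$$b=\Big\lfloor\frac{jqd}{2k}\Big\rfloor-g .$$

Suppose that $H^1(f_q^*T_X(-D))\ne0$ for some $D$ of degree $2b$. Serre duality gives a nonzero map $f_q^*T_X\to K_C(D)$. Its $k$-th symmetric power gives a nonzero map
$$f_q^*E\to K_C(D)^{\otimes k}\otimes f_q^*\mathcal O(-j).$$
The target is a line bundle of degree $k(2g-2+2b)-jqd<0$. This is impossible, because the source is globally generated.

Lemma 1 therefore gives a chain from $x$ to $y$ over $\overline{\mathbb F}$ of degree at most $qd/b$. This bound tends to $2k/j$ as $q\to\infty$. Degrees are integers, so for large $q$ the chain has degree at most $2k/j$.

Chains from $x$ to $y$ of degree at most $2k/j$ form a scheme of finite type over $R$: it is a finite union of closed subschemes of products of schemes of morphisms $\mathbb P^1\to X$. Its image in $\operatorname{Spec}R$ is constructible by Chevalley's theorem. The image contains all closed points, and these are dense, so it contains the generic point. Hence such a chain exists over $\mathbb C$. ∎

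## 3. From curvature to a curve

Let $(X,\omega)$ be compact Kähler. A bar denotes the mean of a function over $X$. For a line bundle $L$, put $\deg L=\int_Xc_1(L)\wedge\omega^{m-1}$. Call a vector bundle $V$ *slope-negative* if every line bundle $L$ with a nonzero map to some $\Lambda^pV$, $p\ge1$, has $\deg L<0$.

The *mean curvature* of a Hermitian holomorphic bundle $V$ is the Hermitian endomorphism $\kappa_V=\operatorname{tr}_\omega(i\Theta_V)$. For $T_X$ it is the Ricci endomorphism. For a line bundle,
$$\overline{\kappa_L}=2\pi m\,\deg L\Big/\int_X\omega^m. \tag{1}$$

**Lemma 3.** *If the largest eigenvalue of $\kappa_V$ has negative mean, then $V$ is slope-negative.*

*Proof.* Choose a smooth function $\varphi$ with $\kappa_V\le\varphi$ and $\overline\varphi<0$. Let $\deg L\ge0$. Multiplying a metric on $L$ by $e^{-\psi}$ adds $\operatorname{tr}_\omega i\partial\bar\partial\psi$ to $\kappa_L$, and this can be any smooth function of mean zero. So by (1) we can make $\kappa_L-p\varphi$ a positive constant. The mean curvature $\kappa$ of $\Lambda^pV\otimes L^{-1}$ is then negative definite. A holomorphic section $s$ of this bundle satisfies Bochner's identity
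$$\operatorname{tr}_\omega i\partial\bar\partial|s|^2=|\nabla s|^2-\langle\kappa s,s\rangle .$$
Integrating over $X$ gives $s=0$. ∎

The next lemma is an elementary substitute for the Mehta–Ramanathan restriction theorem. Degrees are taken with $[\omega]=c_1(\mathcal O(1))$, so they are integers.

**Lemma 4.** *Let $E$ be a vector bundle on a smooth complex projective variety $X\subset\mathbb P^N$ of dimension $m$. If $V=E^*\otimes K_X(m+1)$ is slope-negative, then $f^*E$ is globally generated for some nonconstant map $f$ from a smooth connected projective curve.*

*Proof.* We use the preimage of a general rational curve of high degree under a finite linear projection $\nu:X\to\mathbb P^m$. Obvious pullbacks are omitted from the notation.

Let $e=\deg\nu$ and fix $d>e(\operatorname{rk}V)^2$. Let $P=H^0(\mathbb P^1,\mathcal O(d))^{m+1}$. Viewing $\nu(x)$ as a line in $\mathbb C^{m+1}$, put
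$$Y=X\times\mathbb P^1,\qquad Z=\{(x,t,u)\in Y\times P:\ u(t)\in\nu(x)\}.$$
Then $Z$ is the total space of a vector bundle $G$ on $Y$. So it is smooth and irreducible, of dimension $\dim P+1$.

For general $u$, the fibre $C_u\subset Y$ of $Z\to P$ is the curve $X\times_{\mathbb P^m}\mathbb P^1$. It is smooth by generic smoothness; we do not need it to be connected. The map $\tau:C_u\to\mathbb P^1$ is a base change of the finite flat map $\nu$, whose relative canonical bundle is $K_X(m+1)$. Hence
$$\deg\tau=e,\qquad K_{C_u}=K_X(m+1)\otimes\tau^*\mathcal O(-2),\qquad \deg (L|_{C_u})=d\deg L\quad(L\in\operatorname{Pic}X).$$

*Claim: $H^0(C_u,V)=0$ for general $u$.*

Granting this, Serre duality gives $H^1(\mathbb P^1,(\tau_*E)(-2))=0$. So $\tau_*E$ is a sum of line bundles of positive degree. As $\tau$ is finite, $\tau^*\tau_*E\to E|_{C_u}$ is onto. Thus $E|_{C_u}$ is globally generated, and any component of $C_u$ proves the lemma.

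Suppose that the claim fails. Then $V$ has a nonzero section on the generic fibre of $Z\to P$. Clearing denominators gives $0\ne s\in H^0(Z,V)$. Over each $y\in Y$, this is a polynomial map $s_y:G_y\to V_y$.

Let $\mathcal F\subset V$ be the saturation of the subsheaf on $Y$ generated by the coefficients of these polynomials, and let $p\ge1$ be its rank. For general $y$, the values of $s_y$ span $\mathcal F_y$. The sheaf $\mathcal F$ is a subbundle outside a set of codimension at least two, which a general $C_u$ avoids by a dimension count. We bound $\deg(\mathcal F|_{C_u})$ in two ways.

*Upper bound.* Write $\det\mathcal F=L\boxtimes\mathcal O(-a)$. It has a nonzero map to $\Lambda^pV$. Restricting to general fibres of the two projections of $Y$ gives $a\ge0$ and $\deg L\le-1$. Thus
$$\deg(\mathcal F|_{C_u})=d\deg L-ae\le-d. \tag{2}$$

*Lower bound.* If the values of a polynomial map span a $p$-dimensional space, then so do its derivatives of orders $0,\dots,p-1$ at a general point. Indeed, over the field of rational functions, the span of the derivatives of order at most $i$ grows strictly with $i$ until it is stable under differentiation. It then has dimension $p$, by Taylor's formula.

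So the fibrewise derivatives $D^is:G^{\otimes i}\to\mathcal F$, $0\le i<p$, are jointly surjective on a dense open subset of $Z$. For general $u$, this subset contains all but finitely many points of $C_u$.

Regard elements of $P$ as vector polynomials in a variable $z$. For $(x,t)\in C_u$ with $t\neq\infty$, the space $G_{(x,t)}$ is spanned by $u$ and the polynomials $(z-t)v(z)$ with $\deg v<d$. As $(x,t)$ varies, these are rational sections of $G|_{C_u}$ with poles bounded by $\tau^*(\infty)$. Inserting them into the $D^is$ gives sections of $\mathcal F|_{C_u}\otimes\tau^*\mathcal O(p-1)$ that generate it outside a finite set. This bundle therefore has nonnegative degree, so
$$\deg(\mathcal F|_{C_u})\ge-p(p-1)e>-d.$$
This contradicts (2). ∎

## 4. Proof of the theorem for compact $X$

The spectrum is closed. So in both cases of the theorem there is $\lambda>0$ with
$$\int_X\gamma|\nabla\phi|^2+r_1\phi^2\ \ge\ 2\lambda\int_X\phi^2\qquad\text{for all }\phi\in C_c^\infty(X). \tag{3}$$
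When $X$ is compact, $\phi=1$ gives $\overline{r_1}>0$. This is all that we use.

**Forms and projectivity.** The largest eigenvalue of $\kappa_{\Omega^1_X}$ is $-r_1$. Lemma 3 with $L=\mathcal O_X$ gives $h^{p,0}=0$ for $p\ge1$. In particular, all harmonic 2-forms have type $(1,1)$. Adding a small real one to $\omega$ makes $[\omega]$ rational and preserves $\overline{r_1}>0$. After rescaling, Kodaira's theorem embeds $X$ in $\mathbb P^N$ with $[\omega]=c_1(\mathcal O(1))$.

**Rational connectedness.** Let $E=(\operatorname{Sym}^kT_X)(-j)$ and $V=E^*\otimes K_X(m+1)$. For the induced metrics,
$$\kappa_V\le-kr_1+j\kappa_{\mathcal O(1)}+\kappa_{K_X(m+1)}.$$
By (1), the right side has mean
$$-k\,\overline{r_1}+2\pi mj+c_0, \tag{4}$$
where $c_0$ is independent of $j$ and $k$. This is negative for $j=1$ and large $k$. Then $V$ is slope-negative by Lemma 3, and $E$ is globally generated on a curve by Lemma 4. By Proposition 2, any two points are joined by a chain of degree at most $2k/j$.

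**Simple connectedness.** Fix $x$. The chains of degree at most $2k/j$ starting at $x$ form a scheme of finite type, and their endpoints cover $X\setminus\{x\}$. Take a component that dominates $X$, cut it by general hyperplanes, and shrink it. This gives a connected family $W$ of chains whose endpoint map is a finite covering of a dense Zariski open set $X^\circ$.

Sliding the endpoint back along the arcs $\alpha_i([0,\infty])$ shows that $W\to X$ is null-homotopic. So the surjection $\pi_1(X^\circ)\to\pi_1(X)$ kills a subgroup of finite index, and $\pi_1(X)$ is finite.

The universal cover $\widetilde X$ is therefore compact, with $\overline{r_1}>0$. So it too has $h^{0,p}=h^{p,0}=0$ for $p\geq1$. By Hirzebruch–Riemann–Roch,
$$1=\chi(\mathcal O_{\widetilde X})=|\pi_1(X)|\,\chi(\mathcal O_X)=|\pi_1(X)|.$$
This proves the theorem for compact $X$. ∎

## 5. Compactness in case 1

Put $n=2m$. Increasing $\gamma$ preserves (3), so we may assume $0<\gamma<4/(n-1)$. Set
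$$a=\frac1\gamma-\frac{n-1}4>0,\qquad A=n-1+\frac{(n-3)^2}{4a}.$$
Suppose that $X$ is not compact. Take an open metric ball $B$ of radius $R>\pi\sqrt{A/\lambda}$.

Choose a smooth $\rho$ with $r_1-\lambda\le\rho\le r_1$. Let $u>0$ be the first Dirichlet eigenfunction of $\gamma\Delta+\rho$ on a bounded smooth domain containing $\overline B$. By (3), its eigenvalue is at least $\lambda$. So $w=\gamma\log u$ satisfies
$$r_1+\Delta w\ge\lambda+|\nabla w|^2/\gamma\quad\text{on }\overline B. \tag{5}$$

Extend $w$ from $\overline B$ to a compactly supported smooth function on $X$. The metric $e^{2w}h$ is complete. Let $c$ be a shortest path in this metric from the centre of $B$ to $X\setminus B$. It lies in $\overline B$. Parametrize it by $h$-arclength $s\in[0,\ell]$, so that $\ell\ge R$.

All computations below use $h$. Let $T=c'$, and let $e_1,\dots,e_{n-1}$ be an orthonormal normal frame along $c$, parallel for the normal connection. Write $w_i=dw(e_i)$ and $w_{ii}=\nabla^2w(e_i,e_i)$, and let $K_i$ be the sectional curvature of $T\wedge e_i$.

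The first variation of $\int e^w\,ds$ gives $\nabla_TT=\sum w_ie_i$. Hence $\nabla_Te_i=-w_iT$ and $w''=\nabla^2w(T,T)+\sum w_i^2$, so
$$\sum_i(w_{ii}-w_i^2)=-\Delta w-w''. \tag{6}$$

Let $\phi$ vanish at $0$ and $\ell$, and put $c_\varepsilon=\exp_c(\varepsilon\phi e_i)$. Up to $O(\varepsilon^3)$,
$$|c_\varepsilon'|=1-\varepsilon\phi w_i+\tfrac{\varepsilon^2}2(\phi'^2-K_i\phi^2),\qquad
e^{w(c_\varepsilon)}=e^w\Big(1+\varepsilon\phi w_i+\tfrac{\varepsilon^2}2\phi^2(w_{ii}+w_i^2)\Big).$$
Minimality of $c$ thus gives
$$\int_0^\ell e^w\big[\phi'^2+\phi^2(w_{ii}-w_i^2-K_i)\big]\ge0.$$
Sum over $i$, and use (6), $\sum K_i\ge r_1$ and (5):
$$0\le\int_0^\ell e^w\Big[(n-1)\phi'^2-\phi^2\big(w''+w'^2/\gamma+\lambda\big)\Big].$$

Take $\phi=e^{-w/2}\psi$ with $\psi=\sin(\pi s/\ell)$. Integrating the $w''$ term by parts and completing the square gives
$$\lambda\int_0^\ell\psi^2\le\int_0^\ell\Big[(n-1)\psi'^2-(n-3)\psi'\psi w'-a(\psi w')^2\Big]\le A\int_0^\ell\psi'^2=\frac{A\pi^2}{\ell^2}\int_0^\ell\psi^2 .$$
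So $\ell\le\pi\sqrt{A/\lambda}<R$, a contradiction. Thus $X$ is compact, and §4 completes the proof of the theorem. ∎

## 6. A by-product: a sharp area bound

**Corollary.** *On a compact Kähler manifold of complex dimension $m$ with $\overline{r_1}>0$, any two distinct points are joined by a chain with*
$$\sum_i\int_{\mathbb P^1}\alpha_i^*\omega\ \le\ \frac{4\pi m}{\overline{r_1}}.$$
*The constant is optimal for every $m$.*

*Proof.* If $[\omega]=c_1(\mathcal O(1))$, area equals degree. We can make (4) negative with $2k/j$ arbitrarily close to $4\pi m/\overline{r_1}$. The asserted inequality is invariant under scaling, and the perturbation of $\omega$ in §4 can be arbitrarily small in $C^2$. So for the original $\omega$ and every $\varepsilon>0$, some chain joining the two points has area at most $4\pi m/\overline{r_1}+\varepsilon$.

The integral of a fixed closed 2-form over a chain is bounded by a constant times its area. Hence chains of bounded area lie in finitely many integral homology classes, and their areas take finitely many values. We may therefore take $\varepsilon=0$.

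On a product of $m$ unit spheres, $r_1=1$. A chain between two points that differ in every coordinate maps onto each factor, so its area is at least $4\pi m$. ∎
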